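\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\title{The optimal upper tail and the limit law of the smallest singular value under a second moment assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an $n\times n$ matrix with i.i.d.\ entries of mean zero and variance one. We prove that
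$\Pp(s_n(A)>tn^{-1/2})\le 2\exp(-c\min\{t^2,\,n\ln(2+t/n)\})$
for all $t>0$, where $c$ depends only on the anti-concentration of the entries. The exponent has the optimal order for all $n$ and $t$, and the bound extends to non-identically distributed entries and to intermediate singular values. We also show, with no higher moments, that $\sqrt n\,s_n(A)$ has the same limit law as in the Gaussian case. Finally, we obtain an exponential tail with absolute constants for matrices with i.i.d.\ isotropic columns.
\end{abstract}

\section{Introduction}

The smallest singular value $s_n(A)$ of an $n\times n$ matrix is its distance to the singular matrices, so an upper bound on it says that $A$ is ill-conditioned. For matrices with i.i.d.\ standard Gaussian entries, Edelman~\cite{E} proved that
\begin{equation}\label{edelman}
\lim_{n\to\infty}\Pp\big(s_n(A)>tn^{-1/2}\big)=e^{-t^2/2-t},\qquad t>0,
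\end{equation}
and Szarek~\cite{S} showed that $s_{n+1-l}(A)$ is of order $l/\sqrt n$ with probability at least $1-Ce^{-cl^2}$. Tao and Vu~\cite{TV} extended \eqref{edelman} to standardized i.i.d.\ entries having a sufficiently high moment.

For i.i.d.\ subgaussian entries, Rudelson and Vershynin~\cite{RV1} bounded the probability in \eqref{edelman} by $C(\ln t)/t+e^{-cn}$ for $t\ge2$. Nguyen and Vu~\cite{NV} obtained exponential decay in $t$, and Wei~\cite{W} did the same for intermediate singular values. With only two moments, Rebrova and Tikhomirov~\cite{RT} proved the lower bound
\begin{equation}\label{RT}
\Pp\big(s_n(A)\le\varepsilon n^{-1/2}\big)\le C\varepsilon+e^{-cn},\qquad\varepsilon>0,
\end{equation}
for large $n$, with constants depending on the common law of the entries. In the same setting Tatarko~\cite{T} proved the upper bound
\begin{equation}\label{tatarko}
\Pp\big(s_n(A)>\varepsilon^{-2}n^{-1/2}\big)\le C\varepsilon+Cn^{-1/2},
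\end{equation}
and suggested that $\varepsilon^{-2}$ could be replaced by $\varepsilon^{-1}$.

The strongest earlier result known to us is due to Fernandez and Polavarapu~\cite{FP}. It concerns independent entries of variance one which satisfy, for some $v>0$ and $u\in(0,1)$,
\begin{equation}\label{H}
\E a_{ij}=0,\qquad \E a_{ij}^2\le1,\qquad \sup_{x\in\R}\Pp(|a_{ij}-x|\le v)\le u .
\end{equation}
Every fixed law with mean zero and variance one satisfies \eqref{H} for some $u,v$. They proved that $\Pp(s_{n+1-l}(A)>tn^{-1/2})\le\exp(-c\min\{t,n\})$ for $t\ge Cl$ and $l\le(1-\theta)n$, with constants depending on $u,v,\theta$.

These estimates decay at best exponentially in $t$, whereas \eqref{edelman} suggests Gaussian decay. We determine the correct rate in the whole range.

\begin{theorem}\label{main}
Let $A$ be an $n\times n$ matrix with independent entries satisfying \eqref{H}. Then for every $t>0$
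\[
\Pp\big(s_n(A)>tn^{-1/2}\big)\le2\exp\big(-c\min\{t^2,\ n\ln(2+t/n)\}\big),
\]
where $c>0$ depends only on $u$ and $v$.
\end{theorem}

For every $n$ and $t$, the order of the exponent is attained by a matrix with i.i.d.\ entries (Remark~\ref{sharp}). For subgaussian entries the bound $2e^{-ct^2}$ holds for all $t$ (Remark~\ref{subg}). We deduce Theorem~\ref{main} from an estimate for the counting function
$N(t)=|\{j: s_j(A)\le tn^{-1/2}\}|$.

\begin{theorem}\label{count}
Under the assumptions of Theorem~\ref{main}, there are $c,c_1,C_1>0$ depending only on $u,v$ such that for $0<t\le n$
\[
\Pp\big(N(t)<c_1t\big)\le2e^{-c\min\{t^2,n\}},\qquad \Pp\big(N(t)>C_1t\big)\le2e^{-ct^2}.
\]
\end{theorem}

The first inequality also improves the bound of \cite{FP} for intermediate singular values (Corollary~\ref{inter}). For subgaussian entries, estimates of the second type are due to Nguyen~\cite{N}; see also \cite{LTT}.

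Our tools also remove the moment assumption from the limit theorem of Tao and Vu. In particular, the order $t^2$ cannot be improved for any single law.

\begin{theorem}\label{limit}
Let $\E\xi=0$ and $\E\xi^2=1$. Then \eqref{edelman} holds for $n\times n$ matrices whose entries are independent copies of $\xi$.
\end{theorem}

The constant in \eqref{tatarko} is stated in \cite{T} as absolute, although the proof passes through the parameters $u,v$. Our last result needs neither anti-concentration nor independence within a column.

\begin{theorem}\label{absolute}
Let the columns of an $n\times n$ matrix $A$ be independent copies of a vector $X$ with $\E\ip Xx^2\le\norm x^2$ for all $x\in\R^n$. Then, with absolute constants $C,c>0$,
\[
\Pp\big(s_n(A)>tn^{-1/2}\big)\le Ce^{-ct},\qquad 0<t\le n .
\]
Moreover, this probability is at most $Ct^{-2}$ for all $t>0$.
\end{theorem}

Thus \eqref{tatarko} holds with the threshold $\varepsilon^{-1}n^{-1/2}$, an absolute constant and no additive term. We do not determine the best $c$ in Theorem~\ref{main}, or whether it can be taken absolute for i.i.d.\ entries.

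Let us outline the proof of Theorem~\ref{count}. We work with the smoothed count $F=\sum_j t^2/(t^2+ns_j(A)^2)$, which changes by at most one when a column is removed. If $F$ lies in certain intervals $[a,b]$, resolvent identities force the columns to be atypical on average. Exposing one column then gives, up to a negligible term,
\[
\Pp(a\le F\le b)\le e^{-ct}\,\Pp(a-1\le F\le b+1).
\]
This can be iterated about $t$ times, which produces the exponent $t^2$.

The main difficulty is that quadratic forms in heavy-tailed columns have no exponential upper tails. We write $A=M+W$, where $W$ has bounded entries with independent signs, and test the resolvent identity against a multiple of $(MM^T+\delta^2nI)^{-1/2}$. The trace of this matrix gains a factor $\ln(1/\delta)$, which outweighs the entire contribution of the heavy-tailed part $M$.

The resolvent identities are standard (see \cite{BS}). The descent from large to small scales is borrowed from proofs of local laws; see \cite{ESY} and, for the hard edge, \cite{CMS}. The proof of Theorem~\ref{limit} follows the sampling scheme of \cite{TV}, with our estimates replacing those that required high moments.

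\section{Preliminaries}

We write $\norm\cdot$ for the Euclidean and operator norms, and $\norm\cdot_{\HS}$ for the Hilbert--Schmidt norm. Singular values are listed in non-increasing order. Unless stated otherwise, $c,C>0$ depend only on $u,v$ and may change from line to line. A bound $Ce^{-cx}$ on a probability implies the bound $2e^{-c'x}$ for a smaller $c'$, and we use this without comment.

For $t>0$ we always put $\eta=t/\sqrt n$. For an $n\times n$ matrix $\Gamma$ let
\[
Q_\Gamma(t)=\eta^2(\Gamma\Gamma^T+\eta^2I)^{-1},\qquad F_\Gamma(t)=\tr Q_\Gamma(t)=F_{\Gamma^T}(t).
\]
Then $0\le Q_\Gamma(t)\le I$, and $Q_\Gamma(t)$ is non-decreasing in $t$. Abbreviate these to $Q$ and $F$, and let $X_1,\dots,X_n$ be the columns of $\Gamma$. Let $Q_i,F_i$ be the same objects after $X_i$ is replaced by zero, and let $q_i=\ip{Q_iX_i}{X_i}$. The Sherman--Morrison formula gives
\begin{equation}\label{SM}
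Q=Q_i-\frac{Q_iX_iX_i^TQ_i}{\eta^2+q_i},\qquad QX_i=\frac{\eta^2Q_iX_i}{\eta^2+q_i},\qquad F\le F_i\le F+1 .
\end{equation}
Since $I-Q=\eta^{-2}Q\Gamma\Gamma^T$ and $I-Q_{\Gamma^T}=\eta^{-2}\Gamma^TQ\Gamma$, it follows that
\begin{equation}\label{ident}
I-Q=\sum_{i=1}^n\frac{Q_iX_iX_i^T}{\eta^2+q_i},\qquad
(Q_{\Gamma^T})_{ii}=\frac{\eta^2}{\eta^2+q_i},\qquad
F=\sum_{i=1}^n\frac{\eta^2}{\eta^2+q_i}.
\end{equation}

Let $\varphi:[0,\infty)\to[0,1]$ be non-increasing. By interlacing, changing one column changes $\tr\varphi(\Gamma\Gamma^T)$ by at most one. For independent columns, the bounded differences inequality therefore gives the known estimate (cf.\ \cite{GL})
\begin{equation}\label{conc}
\Pp\big(\tr\varphi(\Gamma\Gamma^T)\le\E\tr\varphi(\Gamma\Gamma^T)-x\big)\le e^{-2x^2/n},\qquad x>0 .
\end{equation}

\begin{lemma}\label{macro}
Let $\Gamma$ have independent centered entries of variance at most one, and let $1\le t\le n$. Then $\E F_\Gamma(t)\ge2t/5$ and $\Pp(F_\Gamma(t)\le t/5)\le e^{-2t^2/(25n)}$.
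\end{lemma}

\begin{proof}
Let $x=\E F$. Then $\E q_i\le\E F_i\le x+1$, and $\eta^2\le t$. By \eqref{ident} and Jensen's inequality, $x\ge t^2/(x+2t)$, so $x\ge(\sqrt2-1)t$. The second claim follows from \eqref{conc}.
\end{proof}

We need two facts about quadratic forms. First, let $\zeta$ be a vector of independent uniform signs. By \cite[Corollary~2.4]{RV2}, for any fixed matrix $H\ne0$ and vector $y$,
\begin{equation}\label{smallball}
\Pp\big(\norm{H\zeta+y}<\tfrac12\norm H_{\HS}\big)\le2\exp\big(-c\norm H_{\HS}^2/\norm H^2\big),
\end{equation}
with $c$ absolute. Second, suppose that $\E e^{\ip yw}\le e^{L^2\norm y^2/2}$ for all $y$, and that $0\le B\le I$. With $g$ an independent standard Gaussian vector,
\begin{equation}\label{upper}
\E e^{\ip{Bw}w/(4L^2)}=\E e^{\ip{B^{1/2}g}w/(\sqrt2L)}\le\det(I-B/2)^{-1/2}\le e^{\tr B/2}.
\end{equation}

The next lemma is a version of the classical Bernoulli decomposition (cf.\ \cite{AGKW}). From now on
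\[
L=(1-u)^{-1/2},\qquad\sigma=v^2(1-u)/8,\qquad f_0=128L^2/\sigma .
\]

\begin{lemma}\label{split}
A random variable satisfying \eqref{H} has the law of $m+\zeta d$, where $\zeta$ is a uniform sign independent of $(m,d)$, and
$\E m=0$, $\E m^2\le1$, $|d|\le L$, $\E d^2\ge\sigma$.
\end{lemma}

\begin{proof}
Take independent copies $a',a''$. Put $(m,d)=(\frac{a'+a''}2,\frac{a'-a''}2)$ if $|a'-a''|\le2L$, and $(m,d)=(a',0)$ otherwise. By symmetry $m+\zeta d$ has the law of $a'$, so $\E m=0$ and $\E m^2+\E d^2\le1$. By \eqref{H} and Chebyshev's inequality, $\Pp(v<|a'-a''|\le2L)\ge(1-u)/2$. Hence $\E d^2\ge\sigma$.
\end{proof}

Accordingly, we realize a vector with independent coordinates satisfying \eqref{H} as $X=m+D\zeta$, where $D=\operatorname{diag}(d_j)$ and the triples $(m_j,d_j,\zeta_j)$ are independent. For $z=0$, part (i) below is essentially a small ball estimate from \cite[Section~2]{FP}.

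\begin{lemma}\label{vector}
Let $X=m+D\zeta\in\R^n$ be as above, let $0\le B\le I$ be fixed, and let $f=\tr B$. Let $z\in\R^n$ be any measurable function of $(m,D)$, and put
\[
\rho=\min_{s\in\R}\ip{B(X-sz)}{X-sz}.
\]
\begin{itemize}
\item[\textup{(i)}] $\Pp(\rho<\sigma f/16)\le Ce^{-cf}$.
\item[\textup{(ii)}] If $f\ge f_0$ and $\max_jB_{jj}\le n^{-1/4}$, then $\E(n^{-1}+\rho)^{-2}\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $f\ge f_0$. Let $P$ be the orthogonal projection onto $(B^{1/2}z)^\perp$, and put $H=PB^{1/2}D$ and $y=PB^{1/2}m$. Then $(H,y)$ is independent of $\zeta$, and
\[
\rho=\norm{H\zeta+y}^2,\qquad\norm H\le L,\qquad\norm H_{\HS}^2\ge\sum_jB_{jj}d_j^2-L^2 .
\]
Let $\beta=\max_jB_{jj}\le1$. Since $\sum_jB_{jj}^2\le\beta f$, Hoeffding's inequality shows that $\sum_jB_{jj}d_j^2\ge\sigma f/2$ with probability at least $1-e^{-cf/\beta}$. On this event $\norm H_{\HS}^2\ge\sigma f/4$, and \eqref{smallball} gives (i).

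For (ii), fix $(m,D)$ in the same event and let $0\le s\le n^{1/8}$. For a standard Gaussian vector $g$,
\[
\E_\zeta e^{-s\rho/2}=\E_g\E_\zeta e^{\mathrm i\sqrt s\ip g{H\zeta+y}}\le\E_g\prod_j\big|\cos\big(\sqrt s\,(H^Tg)_j\big)\big| .
\]
Each argument of the cosine has variance at most $L^2n^{-1/8}$. Hence all of them lie in $[-1,1]$, except with probability at most $Cn^{-2}$. On this interval $|\cos x|\le e^{-x^2/2}$. Moreover, by concavity of the logarithm,
\[
\E_ge^{-s\norm{H^Tg}^2/2}=\det(I+sHH^T)^{-1/2}\le(1+sL^2)^{-\norm H_{\HS}^2/(2L^2)}\le(1+s)^{-16}.
\]
The excluded values of $(m,D)$ also have probability at most $Cn^{-2}$. Thus
$\E e^{-s\rho/2}\le(1+s)^{-16}+Cn^{-2}$ for $s\le n^{1/8}$. By monotonicity the same holds for all $s\ge0$, with a larger $C$. Finally,
\[
\E(n^{-1}+\rho)^{-2}=\frac14\int_0^\infty s\,e^{-s/(2n)}\,\E e^{-s\rho/2}\,ds\le C.\qedhere
\]
\end{proof}

The following weak delocalization estimate supplies the hypothesis of part (ii).

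\begin{lemma}\label{deloc}
Let $A$ be as in Theorem~\ref{main}, and let $\Gamma$ be obtained by replacing $k\le\sqrt n$ specified columns of $A$ by zero. With probability at least $1-Ce^{-cn^{1/3}}$, we have $\max_j(Q_\Gamma(t))_{jj}\le n^{-1/4}$ for all $t\le n^{2/3}$.
\end{lemma}

\begin{proof}
We may assume that $n$ is large and that $t=n^{2/3}$, so $\eta^2=n^{1/3}$. Fix $j$. Let $Y$ be the $j$-th row of $A$, let $\Gamma'$ be $\Gamma$ with its $j$-th row replaced by zero, and let $\Pi$ be the coordinate projection that kills the $k$ specified coordinates. By \eqref{ident} applied to $\Gamma^T$,
\[
(Q_\Gamma)_{jj}=\frac{\eta^2}{\eta^2+\ip{BY}Y},\qquad B=\Pi\,Q_{(\Gamma')^T}\,\Pi .
\]
The matrix $B$ is independent of $Y$. Replacing a row or a column by zero does not decrease $F$, so $\tr B\ge F_A(t)-k$. By Lemma~\ref{macro}, and Lemma~\ref{vector}(i) with $z=0$, we get $\ip{BY}Y\ge cn^{2/3}$ with probability at least $1-Ce^{-cn^{1/3}}$. In that case $(Q_\Gamma)_{jj}\le Cn^{-1/3}\le n^{-1/4}$. A union bound over $j$ completes the proof.
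\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{count}}

In this section $Q,F,Q_i,F_i,q_i$ and $X_i$ refer to the matrix $A$. Set
\[
K=1+16/\sigma+4L^2,\qquad\delta=e^{-15\sqrt K}.
\]
Both theorems will follow from the next statement.

\begin{prop}\label{smooth}
There is $t_0$, depending only on $u,v$, such that for $t_0\le t\le n$
\[
\Pp\big(F(t)<\delta t/20\big)\le Ce^{-c\min\{t^2,n\}},\qquad\Pp\big(F(t)\ge2\sqrt K\,t\big)\le Ce^{-ct^2}.
\]
\end{prop}

Until the end of its proof we assume that $t_0\le t\le n$, with $t_0\ge40/\delta$ sufficiently large. Applying Lemma~\ref{split} independently to each entry, write $A=M+W$, with columns $X_i=M_i+W_i$ and $W_i=D_i\zeta_i$. Define
\[
T=\delta\sqrt n\,(MM^T+\delta^2nI)^{-1/2},\qquad z_i=TM_i .
\]
These do not depend on the signs, and
\begin{equation}\label{Tprop}
0\le T\le I,\qquad\sum_iz_iz_i^T=TMM^TT\le\delta^2nI .
\end{equation}

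\begin{lemma}\label{trace}
We have $\Pp(\tr T<2\sqrt K\delta n)\le e^{-cn}$.
\end{lemma}

\begin{proof}
For $x\ge0$ and $b>0$ we have $\int_b^\infty\frac{d\tau}{x^2+\tau^2}\le\frac2{x+b}\le\frac2{\sqrt{x^2+b^2}}$. Take $x=\sqrt n\,s_j(M)$ and $b=\delta n\ge1$, and sum over $j$. By Lemma~\ref{macro} applied to $M$,
\[
\E\tr T\ge\frac{\delta n}2\int_{\delta n}^n\frac{\E F_M(\tau)}{\tau^2}\,d\tau\ge\frac{\delta n}5\ln\frac1\delta=3\sqrt K\delta n .
\]
It remains to apply \eqref{conc}.
\end{proof}

To measure how atypical the $i$-th column is, put
\[
\rho_i=\min_{s\in\R}\ip{Q_i(X_i-sz_i)}{X_i-sz_i},\qquad r_i=\ip{Q_iTW_i}{TW_i},\qquad
Z_i=\frac{F_i}{\eta^2+\rho_i}+\frac{r_i}{F_i}.
\]
The key step is deterministic.

\begin{lemma}\label{determ}
Suppose that $F\ge1$ and $\sum_iZ_i\le Kn$. Then $F\le\sqrt K\,t$. If also $\tr T\ge2\sqrt K\delta n$, then $F\ge\delta t/3$.
\end{lemma}

\begin{proof}
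Since $F\le F_i\le2F$, we have
\begin{equation}\label{sums}
\sum_i\frac1{\eta^2+\rho_i}\le\frac{Kn}F,\qquad\sum_ir_i\le2KnF .
\end{equation}
As $\rho_i\le q_i$, the last identity in \eqref{ident} gives $F\le Kt^2/F$. This is the first claim.

Multiply the first identity in \eqref{ident} by $T$ and take traces. Since $\tr(QT)\le F$,
\begin{equation}\label{tested}
\tr T-F\le\sum_i\frac{\ip{Q_iX_i}{z_i}}{\eta^2+q_i}+\sum_i\frac{\ip{Q_iX_i}{TW_i}}{\eta^2+q_i}.
\end{equation}
For the first sum we use the inequality
\begin{equation}\label{key}
\left(\frac{\ip{Q_iX_i}{z_i}}{\eta^2+q_i}\right)^2\le\frac{\ip{Qz_i}{z_i}}{\eta^2+\rho_i},
\end{equation}
whose right-hand side contains the same matrix $Q$ for every $i$. To verify it, put $\alpha=\ip{Q_iz_i}{z_i}$, $\beta=\ip{Q_iX_i}{z_i}$ and $\gamma=\eta^2+q_i$. We may assume that $\alpha>0$. Then $\ip{Qz_i}{z_i}=\alpha-\beta^2/\gamma$ by \eqref{SM}, while $\eta^2+\rho_i=\gamma-\beta^2/\alpha$. Their ratio is $\alpha/\gamma$, which is at least $\beta^2/\gamma^2$ by the Cauchy--Schwarz inequality.

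By \eqref{Tprop}, $\sum_i\ip{Qz_i}{z_i}\le\delta^2nF$. Together with \eqref{sums} and \eqref{key}, this bounds the first sum in \eqref{tested} by
\[
(\delta^2nF)^{1/2}(Kn/F)^{1/2}=\sqrt K\delta n .
\]
By \eqref{ident} and \eqref{sums}, the second sum is at most
\[
\sum_i\frac{\sqrt{q_ir_i}}{\eta^2+q_i}\le\Big(\sum_ir_i\Big)^{1/2}\Big(\sum_i\frac1{\eta^2+q_i}\Big)^{1/2}\le\sqrt{2K}\,\frac{nF}t .
\]
Hence $\sqrt K\delta n\le F+\sqrt{2K}\,nF/t\le3\sqrt K\,nF/t$, as required.
\end{proof}

Let $\mathcal F_i$ be the $\sigma$-algebra generated by $(M_j,D_j,\zeta_j)_{j\ne i}$. If $t\le n^{1/6}$, let $\mathcal D_i$ be the event $\{\max_j(Q_i)_{jj}\le n^{-1/4}\}$. Otherwise let $\mathcal D_i$ be the whole probability space. In both cases $\mathcal D_i\in\mathcal F_i$, and by Lemma~\ref{deloc}
\begin{equation}\label{Dbound}
\Pp\Big(\bigcup_i\mathcal D_i^c\Big)\le Ce^{-ct^2}.
\end{equation}

\begin{lemma}\label{column}
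On the event $\mathcal D_i\cap\{F_i\ge\delta t/40\}$ we have
$\E\big[(Z_i-K+1)_+\mid\mathcal F_i\big]\le e^{-ct}$.
\end{lemma}

\begin{proof}
All expectations are conditional on $\mathcal F_i$. Thus $Q_i$ is fixed, and $T$ and $z_i$ are functions of $M_i$. By the choice of $K$,
\[
(Z_i-K+1)_+\le\frac{F_i}{\eta^2+\rho_i}\mathbf 1_{\{\rho_i<\sigma F_i/16\}}+\Big(\frac{r_i}{F_i}-4L^2\Big)_+ .
\]
We have $\eta^2\ge1/n$, and $F_i\ge\max\{f_0,1\}$ since $t_0$ is large. If $t\le n^{1/6}$, both parts of Lemma~\ref{vector} and the Cauchy--Schwarz inequality bound the expectation of the first term by $CF_ie^{-cF_i}$. If $t>n^{1/6}$, the fraction is at most $n^2\le t^{12}$, and part (i) gives the bound $Ct^{12}e^{-cF_i}$.

For the second term, condition also on $(M_i,D_i)$ and apply \eqref{upper} to $w=W_i$ and $B=TQ_iT$. Here $0\le B\le I$ and $\tr B\le F_i$. Since $x_+\le e^x$, the expectation is at most
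\[
4L^2\,\E e^{r_i/(4L^2)-F_i}\le4L^2e^{-F_i/2}.
\]
As $F_i\ge\delta t/40$ and $t_0$ is large, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{smooth}]
Let $\mathcal B=\{\tr T<2\sqrt K\delta n\}\cup\bigcup_i\mathcal D_i^c$. Let $\delta t/40\le a\le b\le\infty$ be such that $[a,b]$ is disjoint from $[\delta t/3,\sqrt K\,t]$. If $F\in[a,b]$ and $\mathcal B$ does not occur, Lemma~\ref{determ} gives $\sum_iZ_i>Kn$. Using \eqref{SM}, we get
\[
\mathbf 1_{\{a\le F\le b\}\setminus\mathcal B}\le\frac1n\sum_i(Z_i-K+1)_+\,\mathbf 1_{\mathcal D_i}\,\mathbf 1_{\{a\le F_i\le b+1\}} .
\]
The indicators on the right are $\mathcal F_i$-measurable, and $a\le F_i\le b+1$ implies $a-1\le F\le b+1$. Therefore, by Lemma~\ref{column},
\begin{equation}\label{recursion}
\Pp(a\le F\le b)\le\Pp(\mathcal B)+e^{-ct}\,\Pp(a-1\le F\le b+1).
\end{equation}

Start from $[\delta t/20,\delta t/10]$ and apply \eqref{recursion} $\lfloor\delta t/40\rfloor$ times. All the intervals involved lie in $[\delta t/40,\delta t/8]$, so this is allowed. We may assume that $e^{-ct}\le1/2$. By Lemma~\ref{trace} and \eqref{Dbound},
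\begin{equation}\label{window}
\Pp\Big(\frac\delta{20}\le\frac{F(t)}t\le\frac\delta{10}\Big)\le2\Pp(\mathcal B)+e^{-ct^2}\le Ce^{-c\min\{t^2,n\}}.
\end{equation}
If we start from $[2\sqrt K\,t,\infty]$ instead, only the first claim of Lemma~\ref{determ} is needed. Then $\mathcal B$ can be replaced by $\bigcup_i\mathcal D_i^c$, and the same iteration proves the second inequality of the proposition.

For the first inequality, let $\tau_j=2^jt$ for $0\le j\le J$, where $n/2<\tau_J\le n$, and put $\phi_j=F(\tau_j)/\tau_j$. Since $F(2\tau)\le4F(\tau)$, we have $\phi_{j+1}\le2\phi_j$. By Lemma~\ref{macro}, $\phi_J>1/5$ with probability at least $1-e^{-n/50}$. If this holds and $\phi_0<\delta/20$, then the first $\phi_j$ which is at least $\delta/20$ is at most $\delta/10$. Applying \eqref{window} at each scale, we obtain
\[
\Pp(\phi_0<\delta/20)\le e^{-n/50}+C\sum_{j=0}^Je^{-c\min\{4^jt^2,n\}}\le C'e^{-c'\min\{t^2,n\}},
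\]
because $J\le\log_2n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
We may assume that $t$ exceeds a large constant. Since $N(t)\le2F(t)$, the second inequality follows from Proposition~\ref{smooth}. For $0<\kappa<1$ and $s>\eta$ we have
$\frac{\kappa^2\eta^2}{s^2+\kappa^2\eta^2}\le\frac{2\kappa^2\eta^2}{s^2+\eta^2}$. Hence
\begin{equation}\label{twoscales}
N(t)\ge F(\kappa t)-2\kappa^2F(t).
\end{equation}
Take $\kappa=\delta/(160\sqrt K)$ and apply Proposition~\ref{smooth} at $\kappa t$ and at $t$. This gives $N(t)\ge\delta\kappa t/40$ with the required probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The event in question is $\{N(t)=0\}$. For $t\le n$ we use Theorem~\ref{count}, and for $n\le t\le2n$ we use the bound at $t=n$. Finally, $s_n(A)\le\min_i\norm{X_i}$ and $\E\norm{X_i}^2\le n$, so independence and Markov's inequality give
\begin{equation}\label{far}
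\Pp\big(s_n(A)>tn^{-1/2}\big)\le(n/t)^{2n}.
\end{equation}
For $t\ge2n$ this is at most $(2+t/n)^{-n}$.
\end{proof}

\begin{cor}\label{inter}
Let $\theta\in(0,1)$ and $1\le l\le(1-\theta)n$. The bound of Theorem~\ref{main} holds for $s_{n+1-l}(A)$ and all $t\ge Cl$, with $C,c$ depending only on $u,v,\theta$.
\end{cor}

\begin{proof}
We must bound $\Pp(N(t)<l)$. Let $C_\theta$ be a large constant. For $t\le C_\theta n$, apply Theorem~\ref{count} at $\min\{t,n\}\ge t/C_\theta$. For $t>C_\theta n$ we trim columns, as in \cite{FP}. Call $X_i$ long if $\norm{X_i}^2>\theta\eta^2/2$. The probability that at least $\theta n/2$ columns are long is at most
\[
2^n\big(2n^2/(\theta t^2)\big)^{\theta n/2}\le(2+t/n)^{-cn}.
\]
The other columns form a matrix of squared Hilbert--Schmidt norm at most $\theta n\eta^2/2$, which has at most $\theta n/2$ singular values above $\eta$. So if fewer than $\theta n/2$ columns are long, interlacing gives $N(t)\ge(1-\theta)n$.
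\end{proof}

\begin{Remark}[Subgaussian entries]\label{subg}
Suppose in addition that $\E e^{sa_{ij}}\le e^{b^2s^2/2}$ for all $s\in\R$. Then $\Pp(s_n(A)>tn^{-1/2})\le2e^{-ct^2}$ for all $t>0$, with $c=c(u,v,b)$.

Indeed, let $2\le t\le n$ and $x\le x_0:=t/(2+8b^2)$. If $F\le x$, then \eqref{ident} and $\eta^2\le t$ force $q_i>4b^2t$ for at least half of the indices. When $F_i\le x+1\le t$, the inequality $q_i>4b^2t$ has conditional probability at most $e^{-t/2}$ by \eqref{upper}. Thus $\Pp(F\le x)\le2e^{-t/2}\,\Pp(F\le x+1)$, and iteration gives $\Pp(F\le x_0/2)\le Ce^{-ct^2}$. Together with \eqref{twoscales} and the second inequality of Proposition~\ref{smooth}, this proves the claim for $t\le n$, and by monotonicity for $t\le2bn$. For $t\ge2bn$, use $\sqrt n\,s_n(A)\le\norm A_{\HS}$ and \eqref{upper} in dimension $n^2$.
\end{Remark}

\begin{Remark}[Optimality]\label{sharp}
Both examples below have i.i.d.\ entries of variance one and satisfy \eqref{H} with $v=1/2$ and $u=3/5$.

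Let $G$ be a standard Gaussian matrix. The eigenvalues of $GG^T$ have density proportional to $\prod_jx_j^{-1/2}e^{-x_j/2}\prod_{j<k}|x_j-x_k|$. Shifting all of them by $\eta^2$ gives
\[
\Pp(s_n(G)>\eta)=e^{-t^2/2}\,\E\prod_j\Big(1+\frac{\eta^2}{x_j}\Big)^{-1/2}
\ge e^{-t^2/2}\,\E e^{-\eta^2\norm{G^{-1}}_{\HS}^2/2}\ge\tfrac12e^{-Ct^2}.
\]
Here we used that $\norm{G^{-1}}_{\HS}^2$ has median at most $Cn$. To see this, take an independent standard Gaussian vector $g$. Then $\norm{G^{-1}g}^2$ is distributed as a ratio of independent $\chi^2_n$ and $\chi^2_1$ variables. Given $G$, it exceeds $\frac12\norm{G^{-1}}_{\HS}^2$ with probability at least $1/12$, by the Paley--Zygmund inequality.

Next let $\Lambda=\eta+3\sqrt n$ and $p=1/(2\Lambda^2)$. Let $A=G/\sqrt2+\Lambda S$, where $S$ is independent of $G$ and has i.i.d.\ symmetric entries in $\{0,\pm1\}$, nonzero with probability $p$. Then $S$ is a signed permutation matrix with probability
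\[
n!\,p^n(1-p)^{n^2-n}\ge\big(2e^2(3+t/n)^2\big)^{-n}.
\]
Also $\norm G/\sqrt2<3\sqrt n$ with probability at least $1/2$, since $\E\norm G\le2\sqrt n$. Hence $\Pp(s_n(A)>\eta)\ge\frac12e^{-Cn\ln(2+t/n)}$. At $t=n$, this example also shows that the first bound in Theorem~\ref{absolute} cannot be replaced by a superexponentially decaying function of $t$.
\end{Remark}

\section{Proof of Theorem~\ref{limit}}

By \eqref{RT}, $A$ is invertible with probability tending to one, and $1/(ns_n(A)^2)$ is bounded in probability. Let $R_1,\dots,R_n\in\R^n$ be the rows of $A^{-1}$, taken to be zero if $A$ is singular.

We first show that $\frac1n\sum_i\norm{R_i}^4$ is bounded in probability. Given $\varepsilon>0$, Proposition~\ref{smooth} provides a fixed $t\ge1$ such that $\Pp(F(t)<f_0)\le\varepsilon$ for large $n$. For invertible $A$, \eqref{ident} gives
\[
\norm{R_i}^2=\big((A^TA)^{-1}\big)_{ii}\le\Big(1+\frac{t^2}{ns_n(A)^2}\Big)\frac1{\eta^2+q_i}.
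\]
By Lemma~\ref{vector}(ii) with $z=0$,
\[
\E\,\frac1n\sum_i(\eta^2+q_i)^{-2}\,\mathbf 1_{\mathcal D_i\cap\{F_i\ge f_0\}}\le C .
\]
By Lemma~\ref{deloc} and $F_i\ge F$, all these indicators equal one with probability at least $1-\varepsilon-o(1)$. The claim now follows from Markov's inequality.

We can therefore use the sampling argument of \cite{TV} with a sample of fixed size $k$. Put $S_k=\frac1k\sum_{i\le k}R_iR_i^T$, so that $\norm{S_n}=1/(ns_n(A)^2)$ for invertible $A$. Permuting the columns of $A$ preserves its law, permutes the $R_i$ and fixes $S_n$. By the variance bound for sampling without replacement, the average of $\norm{S_k-S_n}_{\HS}^2$ over all permutations is at most $\frac1{kn}\sum_i\norm{R_i}^4$. Consequently, for every $\varepsilon>0$,
\begin{equation}\label{sampling}
\lim_{k\to\infty}\limsup_{n\to\infty}\Pp\big(\norm{S_k-S_n}>\varepsilon\big)=0 .
\end{equation}

Fix $k$. Choose, as a measurable function of $X_{k+1},\dots,X_n$, an $n\times k$ matrix $V$ with orthonormal columns orthogonal to these vectors. Let $\Gamma$ be $A$ with its first $k$ columns replaced by zero. Then $VV^T\le Q_\Gamma(1)$. By Lemma~\ref{deloc}, the largest norm of a row of $V$ tends to zero in probability. Since $\E\xi^2<\infty$, the Lindeberg central limit theorem applies conditionally on $V$. It shows that the $k\times k$ matrix $\Xi=V^T(X_1,\dots,X_k)$ converges in distribution to a standard Gaussian matrix $G_k$.

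Let $R$ be the matrix with rows $R_1,\dots,R_k$. If $A$ is invertible, these rows lie in the range of $V$, and so $RV\Xi=R(X_1,\dots,X_k)=I$. Hence
\[
\norm{S_k}=\frac{\norm{RV}^2}k=\frac1{k\,s_k(\Xi)^2}.
\]
Thus $\norm{S_k}$ converges in distribution to $1/(ks_k(G_k)^2)$ as $n\to\infty$. Letting $k\to\infty$, and using \eqref{sampling} together with the Gaussian case of \eqref{edelman}, we obtain the theorem.\qed

\section{Proof of Theorem~\ref{absolute}}

In this section all constants are absolute. The following lemma takes the place of anti-concentration.

\begin{lemma}\label{shrink}
Let $U,U_1,\dots,U_d$ be i.i.d.\ vectors of norm at most one in a Euclidean space of dimension at most $3d$. Put $h_j=\E_U\dist^2(U,\spn(U_1,\dots,U_j))$. Then $\Pp(h_d>1-1/192)\le e^{-d/32}$.
\end{lemma}

\begin{proof}
Condition on $U_1,\dots,U_j$ and suppose that $h_j\ge3/4$. Let $Y$ be the component of $U_{j+1}$ orthogonal to these vectors. Let $\Sigma=\E YY^T$, with pseudoinverse $\Sigma^+$. Since $\norm Y\le1$ and $\E\norm Y^2=h_j$, we have $\Pp(\norm Y^2\ge1/2)\ge1/2$. Also $\E\ip{\Sigma^+Y}Y\le3d$, and $Y$ lies in the range of $\Sigma$ almost surely. By the Cauchy--Schwarz and Markov inequalities, with probability at least $1/4$,
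\[
h_j-h_{j+1}=\frac{\ip{\Sigma Y}Y}{\norm Y^2}\ge\frac{\norm Y^2}{\ip{\Sigma^+Y}Y}\ge\frac1{24d}.
\]
Call step $j$ successful if $h_j<3/4$ or $h_j-h_{j+1}\ge1/(24d)$. By the Azuma--Hoeffding inequality, at least $d/8$ of the $d$ steps are successful with probability at least $1-e^{-d/32}$. Since $h_j$ is non-increasing and $h_0\le1$, this implies $h_d\le1-1/192$.
\end{proof}

Let $t\le n$, $\gamma=1/600$, $d=\lfloor\gamma^2t\rfloor$ and $m=n-2d\ge n/2$. We may assume that $d\ge1$. Let $B_k$ be the Gram matrix of the columns $X_1,\dots,X_k$. Let $\mathcal E_k$ be the event that all its eigenvalues exceed $t^2/n$, and put $p_k=\Pp(\mathcal E_k)$. The sequence $p_k$ is non-increasing, and we have to bound $p_n$.

Fix $k$ with $n-d<k\le n$, and write
\[
b_{i,k}=\dist^2\big(X_i,\spn(X_j:j\le k,\ j\ne i)\big).
\]
On $\mathcal E_k$ we have $(B_k^{-1})_{ii}=1/b_{i,k}$, and similarly for $B_m$. So interlacing gives
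\[
\sum_{i\le m}\Big(\frac1{b_{i,k}}-\frac1{b_{i,m}}\Big)\le\tr B_k^{-1}-\tr B_m^{-1}\le\frac{(k-m)n}{t^2}\le\frac{2dn}{t^2}.
\]
The summands are non-negative. By exchangeability,
\begin{equation}\label{exch}
\E\Big[\Big(\frac1{b_{1,k}}-\frac1{b_{1,m}}\Big)\mathbf 1_{\mathcal E_k}\Big]\le\frac{4d}{t^2}\,p_k .
\end{equation}
Let $\mathcal S=\{b_{1,k}\le(1-\gamma)b_{1,m},\ b_{1,k}\le d/\gamma\}$. On $\mathcal E_k\cap\mathcal S$ the difference in \eqref{exch} is at least $\gamma^2/d$. Hence
\begin{equation}\label{inS}
\Pp(\mathcal E_k\cap\mathcal S)\le\frac{4d^2}{\gamma^2t^2}\,p_k\le\frac\gamma2\,p_{k-1}.
\end{equation}

Now suppose that $X_2,\dots,X_m$ are linearly independent, and condition on them. Their orthogonal complement has dimension $2d+1\le3d$. Let $U,U_1,\dots,U_d$ be the normalized projections of $X_1,X_{m+1},\dots,X_{m+d}$ onto it, a zero projection being left as zero. These vectors are i.i.d., and
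\[
b_{1,k}\le b_{1,m}\dist^2\big(U,\spn(U_1,\dots,U_d)\big).
\]
By Lemma~\ref{shrink}, $h_d\le1-1/192\le(1-\gamma)(1-2\gamma)$ outside an exceptional event of probability at most $e^{-d/32}$, which does not depend on $X_1$. Outside this event, Markov's inequality gives $\Pp_{X_1}(b_{1,k}\le(1-\gamma)b_{1,m})\ge2\gamma$.

Let $\mathcal E'$ be the event that all eigenvalues of the Gram matrix of $X_2,\dots,X_k$ exceed $t^2/n$. Then $\mathcal E_k\subset\mathcal E'$ and $\Pp(\mathcal E')=p_{k-1}$. On $\mathcal E'$ these vectors are linearly independent, so $\E_{X_1}b_{1,k}\le n-k+1\le d$ and $\Pp_{X_1}(b_{1,k}>d/\gamma)\le\gamma$. Therefore $\Pp_{X_1}(\mathcal S)\ge\gamma$ on $\mathcal E'$, outside the exceptional event, and
\[
\Pp(\mathcal E_k\setminus\mathcal S)\le(1-\gamma)p_{k-1}+e^{-d/32}.
\]
Adding \eqref{inS}, we get $p_k\le(1-\gamma/2)p_{k-1}+e^{-d/32}$. After $d$ iterations,
\[
p_n\le(1-\gamma/2)^d+\frac2\gamma e^{-d/32}\le Ce^{-ct}.
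\]
By monotonicity this also gives the bound $Ct^{-2}$ for $t\le2n$. Estimate \eqref{far} remains valid here, and for $t\ge2n$ it gives the bound $4^{1-n}n^2t^{-2}\le Ct^{-2}$.\qed

\end{document}
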